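\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\can}{\overline{\mathbf B}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Crossing Intervals and Locality at One Quarter]{Crossing Intervals:\\A Short Proof of the Locality Phase Transition at One Quarter}
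\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60L20; Secondary 60G22, 60E15}
\keywords{rough path, fractional Brownian motion, measurable locality, white noise on intervals, decoupling}

\begin{document}

\begin{abstract}
A second-level coordinate above a path $x$ is a family $\A_{s,t}$ obeying Chen's identity
\[
 \A_{s,t}=\A_{s,u}+\A_{u,t}+x^a_{s,u}x^b_{u,t}.
\]
It is local if $\A_{s,t}$ is a measurable function of the increments of $x$ on $[s,t]$. Han proved that, for fractional Brownian motion with Hurst index $H\le1/4$ and $a\ne b$, such a coordinate exists on no Borel set of positive probability. He also proved that for $1/4<H\le1/2$ every local H\"older lift is a deterministic correction of the canonical one, and hence is square-integrable. For $H>1/2$ the Young signature is the only lift.

We give a short proof of the whole theorem. For $H<1/2$ the process is written as an integral of white noise on the set of intervals. The negative part then follows from one application of Cauchy--Schwarz to a characteristic function and a count of crossing pairs of intervals. The classification follows from a variance inequality which holds because an interval has only two endpoints.
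\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rough lifts and local information}

Fix $T>0$. For a path $x$ on $[0,T]$, put $x_{s,t}:=x(t)-x(s)$, and let $[x]_\eta$ be its $\eta$-H\"older seminorm. Tensor powers of $\R^d$ carry their Euclidean norms, and $L_r\subseteq(\R^d)^{\otimes r}$ is the degree-$r$ part of the free Lie algebra. An element of the tensor algebra truncated at degree $m$ is \emph{group-like} if it lies in $\exp(L_1\oplus\dots\oplus L_m)$.

A step-$m$ \emph{$\eta$-H\"older lift} of $x:[0,T]\to\R^d$ is a continuous family of group-like elements $\bX_{s,t}=(1,\bX^{(1)}_{s,t},\dots,\bX^{(m)}_{s,t})$ such that
\[
 \bX^{(1)}_{s,t}=x_{s,t},\qquad
 \bX_{s,t}=\bX_{s,u}\bX_{u,t},\qquad
 \norm{\bX^{(r)}_{s,t}}\le C|t-s|^{r\eta}\quad(1\le r\le m)
\]
for all $s\le u\le t$, where $C$ may depend on the path \cite{Lyons1998}. The lift is \emph{strong geometric} if it is a limit of signatures of bounded-variation paths for the distance $\max_r\sup_{s<t}\norm{\bX^{(r)}_{s,t}-\bY^{(r)}_{s,t}}/|t-s|^{r\eta}$. The $(a,b)$ entry of the second level satisfies Chen's identity
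\begin{equation}\label{eq:chen}
 \A_{s,t}=\A_{s,u}+\A_{u,t}+x^a_{s,u}x^b_{u,t}.
\end{equation}

Fractional Brownian motion has lifts at every Hurst index \cite{LyonsVictoir2007,Unterberger2010}. Chevyrev and Ferrucci \cite{ChevyrevFerrucci2026} asked when $\bX_{s,t}$ can be computed from the increments on $[s,t]$ alone, and settled the question for square-integrable lifts. Han \cite{Han2026} removed the moment hypothesis. The purpose of this paper is to give an elementary proof of his theorem.

\subsection{The phase transition}

Let $\Omega_d:=C_0([0,T];\R^d)$. Let $\mu$ be the law on $\Omega_d$ of a fractional Brownian motion $B=(B^1,\dots,B^d)$ with independent components and $\E|B^a_{s,t}|^2=|t-s|^{2H}$. For $Q\subseteq\{1,\dots,d\}$, let $\F^Q_{s,t}$ be the sigma-field generated by the increments $x^a_{s,u}$ with $a\in Q$ and $u\in[s,t]$. We omit $Q$ when it contains every index.

A family of maps $Z_{s,t}$ on a Borel set $S\subseteq\Omega_d$ is \emph{local on $S$} if each $Z_{s,t}$ is measurable for the trace of $\F_{s,t}$ on $S$. By the Doob--Dynkin lemma, $Z_{s,t}$ is then the restriction of a finite $\F_{s,t}$-measurable map on $\Omega_d$. For random variables defined $\mu$-almost everywhere, measurability is understood modulo null sets. A lift is \emph{wordwise-local} if its coordinate on $[s,t]$ indexed by a word $w$ is $\F^Q_{s,t}$-measurable, where $Q$ is the set of letters of $w$.

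Suppose that
\begin{equation}\label{eq:range}
 \frac14<H\le\frac12,\qquad m=\lfloor1/H\rfloor\in\{2,3\},\qquad \frac1{m+1}<\eta<H,
\end{equation}
and let $\can$ be the canonical lift of $B$, recalled in Proposition~\ref{prop:canonical}. A \emph{deterministic correction} $\varphi$ consists of nonrandom $r\eta$-H\"older paths $\varphi^{(r)}:[0,T]\to L_r$, $2\le r\le m$, starting at zero. Their increments form a rough path above the zero path. Define $\can^\varphi$ to have first level $B$ and higher levels
\begin{equation}\label{eq:correction}
\begin{aligned}
 \can^{\varphi,(2)}_{s,t}&:=\can^{(2)}_{s,t}+\varphi^{(2)}_{s,t},\\
 \can^{\varphi,(3)}_{s,t}&:=\can^{(3)}_{s,t}+\varphi^{(3)}_{s,t}
 +\int_s^t\varphi^{(2)}_{s,u}\otimes\dd B_u+\int_s^t\dd B_u\otimes\varphi^{(2)}_{u,t}.
\end{aligned}
\end{equation}
The second line is present only when $m=3$. Its Wiener integrals are constructed in Lemma~\ref{lem:wiener}.

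\begin{theorem}[Locality phase transition; Han {\cite[Theorem~1.1]{Han2026}}]\label{thm:main}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Let $0<H\le1/4$ and $a\ne b$. If a Borel set $S\subseteq\Omega_d$ carries real-valued maps $\A_{s,t}$ which are local on $S$ and satisfy \eqref{eq:chen} on $S$, then $\mu(S)=0$.
\item Assume \eqref{eq:range}. For every deterministic correction $\varphi$, the process $\can^\varphi$ is almost surely an $\eta$-H\"older lift of $B$. It is wordwise-local and has square-integrable coordinates.

Conversely, let $\bX$ be a Borel step-$m$ $\eta$-H\"older lift on a Borel set $S$ with $\mu(S)=1$, local on $S$ for intervals with rational endpoints. Then there is a deterministic correction $\varphi$ such that $\bX=\can^\varphi$ at all times on a Borel subset of $S$ of full measure. In particular, $\E\norm{\bX^{(r)}_{s,t}}^2<\infty$ for all $s\le t$ and $r\le m$.
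\item Let $1/2<\eta<H<1$. At every finite step, almost every path of $B$ has exactly one $\eta$-H\"older lift, its truncated Young signature. This lift is strong geometric at exponent $\eta$, and its levels have moments of all orders.
\end{enumerate}
\end{theorem}

In \cite{Han2026} the hypotheses of (i) and (ii) are wordwise. The formulation above allows every coordinate to depend on all $d$ components, and so contains the original one.

\subsection{A consequence for the Heisenberg equation}

Let $E_{ij}$ be the $3\times3$ matrix units. A \emph{flow} for the equation $\dd Y=Y(E_{12}\,\dd x^1+E_{23}\,\dd x^2)$ is a family
\[
 Y_{s,t}=\mathrm{Id}+x^1_{s,t}E_{12}+x^2_{s,t}E_{23}+C_{s,t}E_{13}
\]
with $Y_{s,t}=Y_{s,u}Y_{u,t}$. It is \emph{$\eta$-H\"older} if $|C_{s,t}|\le R|t-s|^{2\eta}$ with $R$ almost surely finite.

\begin{corollary}[Han {\cite[Theorem~1.2]{Han2026}}]\label{cor:heisenberg}
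If $H\le1/4$, no Borel set of positive measure carries a local flow. Under \eqref{eq:range}, the local $\eta$-H\"older flows on sets of full measure are, almost surely, those with $C_{s,t}=\can^{12}_{s,t}+\psi_{s,t}$ for a deterministic $2\eta$-H\"older path $\psi$. If $1/2<\eta<H$, the only $\eta$-H\"older flow is given by the Young integral $C_{s,t}=\int_s^tB^1_{s,u}\,\dd B^2_u$.
\end{corollary}

\subsection{The mechanism}

For $H<1/2$, each component of $B$ is a superposition of rectangular pulses with independent Gaussian heights. The pulse on $[u,v)$ has intensity proportional to $(v-u)^{2H-2}\,\dd u\,\dd v$, and it affects the increments on a time interval only if $u$ or $v$ lies in that interval.

Cut $[0,T]$ into equal cells. Single out the pulses of $B^1$ with both endpoints in odd cells, and the pulses of $B^2$ with both endpoints in even cells. No local term sees both families. In the subdivision formula for $\A_{0,T}$, the interaction between the families is therefore an explicit bilinear form. Two pulses contribute to it when their intervals cross. Crossing pairs at scale $\ell$ have mass of order $\ell^{4H-2}\,\dd\ell$, which fails to be integrable at zero exactly when $H\le1/4$. The resulting fluctuations cannot be cancelled by the local terms.

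Above one quarter, we use only that each pulse affects at most two cells. Up to a factor $2$, the variance of a sum of local terms is then bounded as if the terms were independent. This forces a local path of H\"older exponent greater than $1/2$ to be deterministic.

\subsection{Earlier work and organization}

Theorem~\ref{thm:main} is not new, and the only earlier proof that we know is Han's. The formulas \eqref{eq:correction} and the square-integrable case are due to Chevyrev and Ferrucci \cite{ChevyrevFerrucci2026}. Xu \cite{Xu2026} has since constructed stationary lifts for $H\le1/4$ which use the whole past. The deterministic scale calculus of \cite{Han2026} is independent of Theorem~\ref{thm:main} and is not discussed here.

Han proves (i) by resampling along Cameron--Martin subspaces, bounding a four-corner probability from below, and applying the Carbery--Wright inequality. He then constructs oscillating packets, whose norms are estimated through Picard's description of the Cameron--Martin space. His proof of (ii) uses Gebelein's inequality and imports from \cite{ChevyrevFerrucci2026} a maximal-correlation estimate, a bound on Wiener integrals, and the converse construction. None of these ingredients is needed below. We retain three of his ideas: perturbing the two components on disjoint sets of times, measuring their interaction by a Hilbert--Schmidt norm, and proving rigidity level by level through truncation and a variance bound. Part (iii) is classical, and we prove it in the usual way.

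The tools that replace these ingredients are also classical. The representation by intervals goes back to Takenaka \cite{Takenaka1991}; see also \cite{CioczekMandelbrot1995,BiermeEstradeKaj2010}. Lemma~\ref{lem:variance} is an instance of the variance-drop inequality \cite{Hoeffding1948,MadimanBarron2007}. Lemma~\ref{lem:decoupling} is a Gaussian case of the symmetrization used for quadratic statistics \cite{Gotze1979,BentkusGotze1999}. The dyadic arguments in Lemma~\ref{lem:wiener} follow the patterns of stochastic sewing \cite{Le2020} and of Kolmogorov's criterion for rough paths \cite{FrizHairer2020}. Our contribution is to apply the interval representation to locality, where it reduces (i) to a count of crossings and (ii) to Lemma~\ref{lem:variance}.

Apart from textbook probability and the basic properties of signatures, we import only the existence of the canonical lift and Young's inequality. Neither is used for (i). Section~\ref{sec:noise} sets up the white noise, and Section~\ref{sec:negative} proves (i). Sections~\ref{sec:rigidity} and~\ref{sec:classification} prove (ii). Section~\ref{sec:young} proves (iii) and the corollary.

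\section{White noise on intervals}\label{sec:noise}

For $I=(s,t]$ we write $\F_I$, $B_I$, and so on, in place of $\F_{s,t}$, $B_{s,t}$. Constants $c,C>0$ may change from line to line.

Let $0<H<1/2$. On $\Pi:=\{(u,v)\in\R^2:u<v\}$, set
\[
 \nu(\dd u\,\dd v):=H(1-2H)(v-u)^{2H-2}\,\dd u\,\dd v,
 \qquad
 \nabla f(u,v):=f(u)-f(v).
\]
Let $W=(W^1,\dots,W^d)$ be independent white noises with intensity $\nu$. Thus $g\mapsto W^a(g)$ is a linear isometry from $L^2(\nu)$ into centered Gaussian variables. For a Borel set $\Gamma\subseteq\Pi$, let $W|_\Gamma$ be the restriction of $W$ to functions vanishing off $\Gamma$. An orthonormal basis identifies it with a sequence of real random variables. Restrictions to disjoint sets are independent.

For $I=(s,t]$, the function $|\nabla\one_I|^2$ is the indicator that exactly one of $u,v$ lies in $I$. The two possibilities have equal mass, so
\[
 \norm{\nabla\one_I}_{L^2(\nu)}^2
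 =2H(1-2H)\int_s^t\!\int_t^\infty(v-u)^{2H-2}\,\dd v\,\dd u
 =(t-s)^{2H}.
\]
Hence a continuous version of $B_t:=W(\nabla\one_{(0,t]})$ has law $\mu$. We use this realization whenever $H<1/2$. It makes locality a statement about supports.

\begin{lemma}[Support of a local variable]\label{lem:support}
Let $\Gamma(I):=\{(u,v)\in\Pi:u\in I\text{ or }v\in I\}$. Every $\F_I$-measurable random variable is almost surely a measurable function of $W|_{\Gamma(I)}$.
\end{lemma}

\begin{proof}
The field $\F_I$ is generated by the increments $W(\nabla\one_{I'})$ over subintervals $I'\subseteq I$, and $\nabla\one_{I'}$ vanishes off $\Gamma(I)$.
\end{proof}

If $I_1,\dots,I_n$ are disjoint, a point of $\Pi$ lies in at most two of the sets $\Gamma(I_p)$. This gives the only variance estimate that we need. For a vector $Z$, write $\Var Z:=\E\norm{Z-\E Z}^2$.

\begin{lemma}[Two-endpoint inequality]\label{lem:variance}
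Let $0<H\le1/2$, let $I_1,\dots,I_n\subseteq(0,T]$ be disjoint intervals, and let $Z_p\in L^2$ be $\F_{I_p}$-measurable. Then
\[
 \Var\sum_pZ_p\le2\sum_p\Var Z_p.
\]
\end{lemma}

\begin{proof}
For $H=1/2$ the $Z_p$ are independent, so let $H<1/2$. Let $\Gamma_1,\dots,\Gamma_K$ be the partition of $\Pi$ generated by the sets $\Gamma(I_p)$. Put
\[
 \G_k:=\sigma(W|_{\Gamma_1},\dots,W|_{\Gamma_k}),
 \qquad
 \Delta_kZ:=\E[Z\mid\G_k]-\E[Z\mid\G_{k-1}],
\]
with $\G_0$ trivial. If $\Gamma_k$ is disjoint from $\Gamma(I_p)$, then $W|_{\Gamma_k}$ is independent of $\sigma(Z_p)\vee\G_{k-1}$ by Lemma~\ref{lem:support}, so $\Delta_kZ_p=0$. For each $k$, this happens for all but at most two values of $p$. Orthogonality of martingale differences now gives
\[
 \Var\sum_pZ_p
 =\sum_k\E\Bigl\lVert\sum_p\Delta_kZ_p\Bigr\rVert^2
 \le2\sum_k\sum_p\E\norm{\Delta_kZ_p}^2
 =2\sum_p\Var Z_p.\qedhere
\]
\end{proof}

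\section{Crossing intervals and the negative theorem}\label{sec:negative}

The local terms in a subdivision of $\A_{0,T}$ need not be integrable. We therefore work with characteristic functions, where these terms appear only as factors of modulus one.

\begin{lemma}[Decoupling]\label{lem:decoupling}
Let $U,V,Z$ be independent random elements. Let $\xi=\xi(U)$ and $\zeta=\zeta(V)$ be finite-dimensional standard Gaussian vectors, let $M$ be a deterministic real matrix, and let
\begin{equation}\label{eq:split}
 F=f(U,Z)+g(V,Z)+\xi^{\mathsf T}M\zeta
\end{equation}
with $f,g$ real-valued and measurable. Then, for every $\lambda\in\R$,
\[
 |\E e^{\ii\lambda F}|\le\bigl(1+2\lambda^2\norm M_{\HS}^2\bigr)^{-1/4}.
\]
\end{lemma}

\begin{proof}
By conditioning we may assume that $Z$ is constant. Let $U'$ be an independent copy of $U$, and put $\xi':=\xi(U')$. Apply Cauchy--Schwarz in $V$, expand the square, and integrate out $\zeta$:
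\begin{align*}
 |\E e^{\ii\lambda F}|^2
 &\le\E_V\bigl|\E_Ue^{\ii\lambda(f(U)+\xi^{\mathsf T}M\zeta)}\bigr|^2\\
 &=\E\Bigl[e^{\ii\lambda(f(U)-f(U'))}\,e^{-\lambda^2\norm{M^{\mathsf T}(\xi-\xi')}^2/2}\Bigr]
 \le\E e^{-\lambda^2\norm{M^{\mathsf T}\xi}^2}.
\end{align*}
The last step uses that $\xi-\xi'$ has the law of $\sqrt2\,\xi$. If $\sigma_r$ are the singular values of $M$, the right side equals $\prod_r(1+2\lambda^2\sigma_r^2)^{-1/2}$, which is at most $(1+2\lambda^2\sum_r\sigma_r^2)^{-1/2}$.
\end{proof}

The next estimate shows that no choice of local counterterms keeps the Riemann sums for $\int B^1\,\dd B^2$ bounded with positive probability.

\begin{proposition}[Escape of corrected Riemann sums]\label{prop:escape}
Let $0<H\le1/4$ and $N\ge2$. Divide $(0,T]$ into consecutive cells $I_1,\dots,I_{4N}$ of length $h=T/(4N)$. Let $A_p$ be any real $\F_{I_p}$-measurable random variables, and put
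\[
 F_N:=\sum_pA_p+\sum_{p<q}B^1_{I_p}B^2_{I_q}.
\]
Then $\E e^{-F_N^2/2}\le C(\log N)^{-1/4}$, where $C$ depends only on $H$ and $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting the noise.} Define
\[
 \Gamma_{\mathrm o}:=\bigcup_{\substack{i<j\\ i,j\text{ odd}}}I_i\times I_j,
 \qquad
 \Gamma_{\mathrm e}:=\bigcup_{\substack{k<l\\ k,l\text{ even}}}I_k\times I_l.
\]
Let $U:=W^1|_{\Gamma_{\mathrm o}}$ and $V:=W^2|_{\Gamma_{\mathrm e}}$. Let $Z$ be the rest of the noise, namely $W^1$ off $\Gamma_{\mathrm o}$, $W^2$ off $\Gamma_{\mathrm e}$, and the other components. Then $U,V,Z$ are independent. For odd $p$, the set $\Gamma(I_p)$ misses $\Gamma_{\mathrm e}$, so $A_p$ is a function of $(U,Z)$ by Lemma~\ref{lem:support}. Likewise, for even $p$, $A_p$ is a function of $(V,Z)$.

Put $\nu_{ij}:=\nu(I_i\times I_j)$. The variables
\[
 \xi_{ij}:=\nu_{ij}^{-1/2}W^1(\one_{I_i\times I_j})\quad(i<j\text{ odd}),
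 \qquad
 \zeta_{kl}:=\nu_{kl}^{-1/2}W^2(\one_{I_k\times I_l})\quad(k<l\text{ even})
\]
form standard Gaussian vectors $\xi(U)$ and $\zeta(V)$. On $I_i\times I_j$, the function $\nabla\one_{I_p}$ equals $\delta_{ip}-\delta_{jp}$. Hence, with $(e_p)$ the standard basis of $\R^{4N}$,
\[
 (B^1_{I_p})_p=\sum_{i<j\text{ odd}}\nu_{ij}^{1/2}\xi_{ij}(e_i-e_j)+y^1,
 \qquad
 (B^2_{I_p})_p=\sum_{k<l\text{ even}}\nu_{kl}^{1/2}\zeta_{kl}(e_k-e_l)+y^2,
\]
where $y^1,y^2$ are functions of $Z$. Insert these vectors into the bilinear form $\beta(x,y):=\sum_{p<q}x_py_q$. Each term containing $y^1$ or $y^2$ is a function of $(U,Z)$ or of $(V,Z)$. Thus $F_N$ almost surely has the form \eqref{eq:split}, with
\[
 M_{ij,kl}=(\nu_{ij}\nu_{kl})^{1/2}\,\beta(e_i-e_j,\,e_k-e_l).
\]

\emph{Step 2: counting crossings.} If $i<k<j<l$, then
\[
 \beta(e_i-e_j,\,e_k-e_l)=\one_{i<k}-\one_{i<l}-\one_{j<k}+\one_{j<l}=1.
\]
Choose an odd $i<2N$, which can be done in $N$ ways, and choose $1\le r\le N$. Put $l:=i+2r+1\le4N$. There are $r(r+1)/2$ pairs $(k,j)$ with $k$ even, $j$ odd, and $i<k<j<l$. For each of them, $v-u\le3rh$ on both $I_i\times I_j$ and $I_k\times I_l$. Therefore $\nu_{ij}$ and $\nu_{kl}$ are at least $c\,h^{2H}r^{2H-2}$, and
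\begin{equation}\label{eq:crossings}
 \norm M_{\HS}^2
 \ge c\,N^{1-4H}\sum_{r=1}^Nr^{4H-2}
 =c\sum_{r=1}^N\Bigl(\frac Nr\Bigr)^{1-4H}\frac1r
 \ge c\log N.
\end{equation}
The last inequality is where $H\le1/4$ is used.

\emph{Step 3: averaging in $\lambda$.} Let $\gamma$ be the standard Gaussian measure on $\R$. By Lemma~\ref{lem:decoupling},
\[
 \E e^{-F_N^2/2}
 =\int\E e^{\ii\lambda F_N}\,\gamma(\dd\lambda)
 \le\norm M_{\HS}^{-1/2}\int|\lambda|^{-1/2}\,\gamma(\dd\lambda).
\]
The integral is finite, and \eqref{eq:crossings} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Relabel the components so that $(a,b)=(1,2)$. For each $N$, extend $\A_{I_p}$ from $S$ to a finite $\F_{I_p}$-measurable map $A_p$ on $\Omega_d$. Iterating \eqref{eq:chen} gives $\A_{0,T}=F_N$ on $S$. Hence
\[
 \int_Se^{-\A_{0,T}^2/2}\,\dd\mu\le\E e^{-F_N^2/2}\le C(\log N)^{-1/4}.
\]
The left side does not depend on $N$, so it is zero. Its integrand is strictly positive, and therefore $\mu(S)=0$.
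\end{proof}

\section{Rigidity of local paths}\label{sec:rigidity}

Two lifts of one path first differ by the increments of a path. We record this standard fact, and then show that locality makes such a path deterministic.

\begin{lemma}[The first differing level]\label{lem:first}
Let $\bX,\bY$ be $\eta$-H\"older lifts which agree below level $r$. Then $\bX^{(r)}_{s,t}-\bY^{(r)}_{s,t}=D_{s,t}$ for a path $D:[0,T]\to L_r$ with $D(0)=0$ and $[D]_{r\eta}<\infty$.
\end{lemma}

\begin{proof}
The expression $\bX^{(r)}_{s,t}-\bX^{(r)}_{s,u}-\bX^{(r)}_{u,t}$ depends only on the lower levels, so the difference is additive. The degree-$r$ part of $\log\bX_{s,t}-\bX_{s,t}$ also depends only on the lower levels, so the difference lies in $L_r$. The H\"older bound is inherited from the two lifts.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $0<H\le1/2$ and $\theta>1/2$. Let $D$ be a random path in a finite-dimensional space with $D(0)=0$ and $[D]_\theta<\infty$ almost surely. If $D_{s,t}$ is $\F_{s,t}$-measurable for all rational $s<t$, then $D$ is almost surely equal to a deterministic path.
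\end{lemma}

\begin{proof}
Fix a rational $t\in(0,T]$ and an exponent $\rho\in(1/2,\theta)$. Divide $(0,t]$ into $n$ equal cells $I_p$, and put
\[
 \Sigma_n:=\sum_{p=1}^nD_{I_p}\one\bigl\{\norm{D_{I_p}}\le n^{-\rho}\bigr\}.
\]
Lemma~\ref{lem:variance} gives $\Var\Sigma_n\le2n^{1-2\rho}\to0$. Since $\norm{D_{I_p}}\le[D]_\theta(t/n)^\theta$, almost surely $\Sigma_n=D(t)$ for all large $n$. Thus the constants $\E\Sigma_n$ converge to $D(t)$ in probability, and $D(t)$ is almost surely constant. On one event of probability one this holds for all rational $t$, and continuity determines the rest of the path.
\end{proof}

\section{Classification above one quarter}\label{sec:classification}

The reference lift in part (ii) is supplied by the following published result.

\begin{proposition}[Canonical lift, imported; \cite{CoutinQian2002}, {\cite[Chapter~15]{FrizVictoir2010}}]\label{prop:canonical}
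Under \eqref{eq:range}, $B$ has almost surely a step-$m$ $\eta$-H\"older lift $\can$ with the following property. For all $s<t$, the signatures over $[s,t]$ of the piecewise linear interpolations of $B$ converge to $\can_{s,t}$ in $L^2$, along any sequence of partitions with mesh tending to zero.
\end{proposition}

In particular, $\can$ is square-integrable. Taking partitions which contain $s$ and $t$ shows that it is wordwise-local.

For a two-parameter family $J$, write $\delta J_{s,u,t}:=J_{s,t}-J_{s,u}-J_{u,t}$. When $m=3$, a change of the second level must be compensated at the third. The compensating term is also controlled by Lemma~\ref{lem:variance}.

\begin{lemma}[Wiener cross terms]\label{lem:wiener}
Let $1/4<\eta<H\le1/3$, and let $\phi:[0,T]\to L_2$ be deterministic and $2\eta$-H\"older. The two integrals in
\[
 J_{s,t}:=\int_s^t\phi_{s,u}\otimes\dd B_u+\int_s^t\dd B_u\otimes\phi_{u,t}
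\]
exist as $L^2$ limits of dyadic Riemann sums. The process $J$ is centered Gaussian and wordwise-local. It has a continuous version such that, almost surely, for all $s\le u\le t$,
\begin{gather}
 \delta J_{s,u,t}=\phi_{s,u}\otimes B_{u,t}+B_{s,u}\otimes\phi_{u,t},\label{eq:J-chen}\\
 J_{s,t}-\tfrac12\bigl(\phi_{s,t}\otimes B_{s,t}+B_{s,t}\otimes\phi_{s,t}\bigr)\in L_3,\label{eq:J-lie}\\
 \norm{J_{s,t}}\le R|t-s|^{3\eta},\label{eq:J-holder}
\end{gather}
where $R$ is a finite random variable.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $f:[s,t]\to\R$ vanish at some point and satisfy $[f]_{2\eta}\le K$, and put $\ell:=t-s$. Let $f_k$ be the left-point step approximation of $f$ on $2^k$ equal cells. Extend $f$ and $f_k$ by zero outside $(s,t]$. Then $W^a(\nabla f_k)$ is the corresponding Riemann sum for $\int f\,\dd B^a$, and $\norm{W^a(\nabla f_0)}_{L^2}\le K\ell^{2\eta+H}$.

The difference $f_{k+1}-f_k$ is constant on each of $2^{k+1}$ cells and is bounded by $K(2^{-k}\ell)^{2\eta}$. Lemma~\ref{lem:variance} gives
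\[
 \E\bigl|W^a(\nabla f_{k+1})-W^a(\nabla f_k)\bigr|^2
 \le2^{k+2}K^2(2^{-k}\ell)^{4\eta+2H}.
\]
Since $4\eta+2H>1$, the functions $\nabla f_k$ converge in $L^2(\nu)$. They also converge pointwise to $\nabla f$. Thus the Riemann sums converge to $\int_s^tf\,\dd B^a:=W^a(\nabla f)$, which is $\F^{\{a\}}_{s,t}$-measurable and has $L^2$ norm at most $CK\ell^{2\eta+H}$. Applied to each coordinate, this shows that $J$ is centered Gaussian and wordwise-local, with
\begin{equation}\label{eq:J-L2}
 \norm{J_{s,t}}_{L^2}\le C|t-s|^{2\eta+H}.
\end{equation}

\emph{Identities.} For fixed times, \eqref{eq:J-chen} follows from the linearity of $f\mapsto W(\nabla f)$ on splitting the integrands at $u$. Since $\phi_{s,t}=\phi_{s,u}+\phi_{u,t}$, the expression in \eqref{eq:J-lie} equals the integral of commutators $\frac12\int_s^t[\phi_{s,u}-\phi_{u,t},\dd B_u]$, which lies in $L_3$. By \eqref{eq:J-chen},
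\[
 J_{s,t}=J_{0,t}-J_{0,s}-\phi_{0,s}\otimes B_{s,t}-B_{0,s}\otimes\phi_{s,t}.
\]
Together with \eqref{eq:J-L2}, this shows that the Gaussian process $t\mapsto J_{0,t}$ has increments $O(|t-s|^H)$ in $L^2$. Kolmogorov's criterion gives it a continuous version, and the last display then defines a continuous version of $J$. For this version, \eqref{eq:J-chen} and \eqref{eq:J-lie} hold almost surely at all times.

\emph{Regularity.} By \eqref{eq:J-L2} and the Gaussian tail bound, each dyadic subinterval $I$ of $(0,T]$ satisfies $\norm{J_I}>|I|^{3\eta}$ with probability at most $C\exp(-c|I|^{-2(H-\eta)})$. These probabilities are summable over all dyadic $I$. By Borel--Cantelli, there is an almost surely finite $R_0$ with $\norm{J_I}\le R_0|I|^{3\eta}$ for all of them.

An interval $(s,t]$ with dyadic endpoints is a finite disjoint union of dyadic intervals $I_p$, at most two of each length. Hence $\sum_p|I_p|^\alpha\le C_\alpha|t-s|^\alpha$ for every $\alpha>0$. Iterating \eqref{eq:J-chen} gives
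\[
 \norm{J_{s,t}}
 \le\sum_p\norm{J_{I_p}}+2\sum_p\norm{\phi_{I_p}}\sum_q\norm{B_{I_q}}
 \le C\bigl(R_0+[\phi]_{2\eta}[B]_\eta\bigr)|t-s|^{3\eta}.
\]
Continuity extends this bound to all $s<t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Through degree three,
\[
 \log(1+x+g_2+g_3)
 =x+\bigl(g_2-\tfrac12x^{\otimes2}\bigr)
 +\bigl(g_3-\tfrac12(x\otimes g_2+g_2\otimes x)+\tfrac13x^{\otimes3}\bigr).
\]
Consequently $\can+D^{(2)}+D^{(3)}$ is group-like if
\[
 D^{(2)}\in L_2,\qquad
 D^{(3)}-\tfrac12\bigl(B\otimes D^{(2)}+D^{(2)}\otimes B\bigr)\in L_3
\]
on every interval, and it is multiplicative if
\[
 \delta D^{(2)}=0,\qquad
 \delta D^{(3)}_{s,u,t}=D^{(2)}_{s,u}\otimes B_{u,t}+B_{s,u}\otimes D^{(2)}_{u,t}.
\]
For $m=2$ the conditions on $D^{(3)}$ are absent. Given a deterministic correction $\varphi$, take $D^{(2)}=\varphi^{(2)}$ and, if $m=3$, $D^{(3)}=\varphi^{(3)}+J$, with $J$ built from $\phi=\varphi^{(2)}$. Lemma~\ref{lem:wiener} supplies the displayed conditions and the H\"older bounds. Hence $\can^\varphi$ is an $\eta$-H\"older lift. It is wordwise-local and square-integrable because $\can$ and $J$ are.

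Now let $\bX$ be as in the theorem. Since $\mu(S)=1$, it is a random lift whose values on rational intervals are local modulo null sets. By Lemma~\ref{lem:first}, $\bX^{(2)}-\can^{(2)}$ is the increment of a $2\eta$-H\"older path in $L_2$. As $2\eta>1/2$, Lemma~\ref{lem:rigidity} shows that this path is almost surely a deterministic path $\varphi^{(2)}$.

If $m=3$, compare $\bX$ with the local lift $\can^{(\varphi^{(2)},0)}$ constructed above. The two agree below level three. The same two lemmas, with exponent $3\eta$, show that their third levels differ by the increments of a deterministic $3\eta$-H\"older path $\varphi^{(3)}$ in $L_3$.

In both cases $\bX=\can^\varphi$ at all times outside a null set. Removing from $S$ a Borel null set which contains it gives the required Borel subset.
\end{proof}

\section{The Young regime and the Heisenberg equation}\label{sec:young}

We use Young's inequality \cite{Young1936} in the following form. If $f,g$ are $\eta$-H\"older on $[u,v]$ and $\eta>1/2$, then the Riemann--Stieltjes integral exists and
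\[
 \Bigl|\int_u^vf\,\dd g-f(u)g_{u,v}\Bigr|\le C_\eta[f]_\eta[g]_\eta|v-u|^{2\eta}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For scalar $\eta$-H\"older paths $x_1,x_2,\dots$, define
\[
 \mathcal I_{s,t}(x_1):=(x_1)_{s,t},
 \qquad
 \mathcal I_{s,t}(x_1,\dots,x_{r+1}):=\int_s^t\mathcal I_{s,u}(x_1,\dots,x_r)\,\dd x_{r+1}(u).
\]
By Young's inequality and induction on $r$, the path $u\mapsto\mathcal I_{s,u}(x_1,\dots,x_r)$, which vanishes at $s$, has $\eta$-H\"older seminorm at most $C_r|t-s|^{(r-1)\eta}\prod_i[x_i]_\eta$ on $[s,t]$. Hence
\begin{equation}\label{eq:young}
 |\mathcal I_{s,t}(x_1,\dots,x_r)|\le C_r|t-s|^{r\eta}\prod_{i=1}^r[x_i]_\eta.
\end{equation}
By multilinearity, the truncated Young signature is continuous from $[\,\cdot\,]_\eta$ to the $\eta$-H\"older rough-path distance.

Almost every path of $B$ is $\alpha$-H\"older for a fixed $\alpha\in(\eta,H)$. Its piecewise linear interpolations are bounded in $[\,\cdot\,]_\alpha$ and converge uniformly, so they converge in $[\,\cdot\,]_\eta$. Their signatures are multiplicative and group-like. The Young signature of $B$ is therefore a strong geometric lift. Kolmogorov's criterion gives all moments of $[B]_\eta$, and \eqref{eq:young} transfers them to every level.

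If two lifts first differed at a level $r\ge2$, Lemma~\ref{lem:first} would give a nonconstant path of H\"older exponent $r\eta>1$. No such path exists, so the lift is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heisenberg}]
Matrix multiplication shows that $Y$ is a flow exactly when $C$ satisfies \eqref{eq:chen} with $(a,b)=(1,2)$. The first assertion is thus Theorem~\ref{thm:main}(i). The central entries of two $\eta$-H\"older flows differ by the increments of a $2\eta$-H\"older path, and adding such increments preserves \eqref{eq:chen}. Under \eqref{eq:range}, compare a local flow with $\can^{12}$ and apply Lemma~\ref{lem:rigidity}. If $\eta>1/2$, compare with the Young integral and use $2\eta>1$.
\end{proof}

\section{Conclusion}

Both sides of the transition at one quarter come from the same representation. A pulse has two endpoints, which gives Lemma~\ref{lem:variance} and with it the classification of local lifts. A pulse with endpoints in odd cells can cross one with endpoints in even cells, although no cell sees both. The mass \eqref{eq:crossings} of these crossings diverges for $H\le1/4$, and this rules out a local area on every set of positive probability.

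\end{document}
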